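\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\U{\mathcal{U}}
\def\N{\mathcal{N}}
\def\F{\mathbb{F}}
\def\Ot{\widetilde O}
\def\sm{\setminus}
\def\se{\subseteq}
\def\lead{\operatorname{lead}}
\def\first{\operatorname{first}}
\def\OPT{\operatorname{OPT}}

\begin{document}

\title{Interdiction of minimum spanning trees is equivalent to $k$-SUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In minimum spanning tree (MST) interdiction, an adversary with a budget deletes edges from a graph with $n$ vertices and $m$ edges so as to make the MST as heavy as possible. When the budget pays for at most $k$ edges and $k$ is fixed, the best known exact algorithm, due to Weninger and Fukasawa, takes time $\Ot(m+n^k)$.

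We give a deterministic algorithm with running time $\Ot(m+n^{\lceil k/2\rceil})$. We also prove that for every fixed $k\ge2$ the problem is equivalent to $k$-SUM on lists of length $\Theta(n)$, up to factors polynomial in $\log n$ and the bit length of the numbers. The two problems therefore have the same optimal exponent.

For unit costs we lower the exponent further, to $k/3+o(k)$, and show that the problem is W[1]-hard even with weights in $\{0,1,2\}$. This answers a question of Guo and Shrestha. For matroids represented over a fixed finite field we obtain the exponent $\lceil k/2\rceil+1$. For matroids given by an oracle, we show that the exponent $k$ cannot be improved.
\end{abstract}

\section{Introduction}

An \emph{interdiction problem} asks how much damage an adversary with a limited budget can do to the optimum of a combinatorial problem \cite{SS}. For minimum spanning trees, the adversary pays to delete edges and the damage is the increase in MST weight. This problem is NP-hard, but it is polynomial if the budget pays for only $k$ edges. Nothing changes unless an edge of the current tree is deleted, so branching on those edges explores about $n^k$ cases. The work per case has been reduced to a polylogarithm, but the exponent $k$ has remained.

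The obstacle is that deletions interact. The effect of deleting an edge depends on which other edges are gone, so the objective is not a sum over the deleted edges. We show that this interaction costs only polylogarithmic factors. After $O(\log\log n)$ bits are guessed, the objective becomes a sum with one term per deleted edge, subject to equality constraints between pairs of edges. Together with the budget constraint, this is exactly as hard as $k$-SUM.

\subsection{Problem statement}

An instance of \emph{matroid interdiction} consists of a matroid $M$ of rank $r$ on $E=\{1,\dots,m\}$, integer weights $0\le w_1\le\dots\le w_m$, integer costs $c_e\ge0$, and a capacity $C\ge1$. Let $F(X)$ be the minimum weight of a basis disjoint from $X$, or $\infty$ if there is none. The task is to find a set $X$ attaining
\[
\OPT=\max\{F(X):X\in\U\},\qquad\text{where }\U=\{X\se E:c(X)\le C\}.
\]
In MST interdiction, $M$ is the graphic matroid of a connected graph on $n=r+1$ vertices. We speak of \emph{$k$-interdiction} if $|X|\le k$ for all $X\in\U$. MST interdiction with unit costs and $C=k$ is called the \emph{$k$ most vital edges} problem. In \emph{$k$-SUM} we are given $k$ lists of at most $N$ integers and a target, and must choose one integer from each list so that their sum is the target.

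Throughout, $k$ is fixed. Hidden constants may depend on $k$, except in expressions such as $O(k^4)$ that display the dependence. The notation $\Ot$ also hides polylogarithmic factors. Adding or comparing weights or costs takes unit time, except in Section~\ref{sec:ksum}, where we count bits.

The \emph{greedy basis} of a matroid consists of the elements that are not spanned by smaller elements. It has minimum weight. We apply two standard preprocessing steps, which take time $\Ot(m)$ for graphs.
\begin{enumerate}
\item Let $B_i$ be the greedy basis of $M\sm(B_1\cup\dots\cup B_{i-1})$, for $i=1,\dots,k+1$. Any other element is spanned by smaller elements of each $B_i$, and a set $X$ of size at most $k$ misses some $B_i$. Such an element is never in the greedy basis of $M\sm X$, so we delete it (compare \cite{Liang}).
\item Add a parallel copy of every element of one basis, with cost $C+1$ and weight $W=w(E)+1$. Finite values of $F$ are unchanged and are less than $W$. Infinite values become finite and at least $W$.
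\end{enumerate}
We may thus assume that $m\le(k+2)r$, and that $F(X)<\infty$ for every subset $X$ of $E_0=\{e:c_e\le C\}$. In the statements of running times, $m$ refers to the original input.

\subsection{Prior work}

Frederickson and Solis-Oba \cite{FS} proved that the $k$ most vital edges problem is NP-hard when $k$ is part of the input. For fixed $k$, Liang \cite{Liang} and Bazgan, Toubaline and Vanderpooten \cite{BTV} solve it in time $\Ot(n^k)$.

The closest work to ours is by Weninger and Fukasawa \cite{WF}. Their branch-and-bound algorithm allows arbitrary costs and arbitrary matroids. It performs $O\big(\binom{r+k}{k}\big)$ operations on a dynamic data structure \cite[Theorem 3.2]{WF}, which gives time $\Ot(m+n^k)$ for graphs. We know of no earlier algorithm with a smaller exponent for general weights, even with unit costs.

Guo and Shrestha \cite{GS} showed that the $k$ most vital edges problem is fixed-parameter tractable in $k$ when all weights are $0$ or $1$. They left the case of general weights open. In a separate line of work, constant-factor approximations were given by Zenklusen \cite{Zen} and by Linhares and Swamy \cite{LS}. The factor was recently lowered to $2+\epsilon$ by Luo, Wang, Wang and Yu \cite{LWWY}.

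The meet-in-the-middle method \cite{HS} solves $k$-SUM in time $\Ot(N^{\lceil k/2\rceil})$. For polynomially bounded integers, Alman and Vassilevska Williams \cite{AVW} recently solved 3-SUM deterministically in time $O(N^{1.9992})$, and Carmel \cite{Carmel} gave a randomized $O(N^{1.921})$ algorithm. Chan, Itakura, Ma and Yu \cite{CIMY} lowered the exponent for odd $k$.

\subsection{Our contributions}

In Section~\ref{sec:red} we reduce interdiction to a problem that we call \emph{key matching}, in which the objective is additive. The main step is Theorem~\ref{thm:graphic}: for graphs, the reduction produces only polylogarithmically many instances, each with at most $k$ lists of length $O(n)$.

Section~\ref{sec:exact} derives the algorithms. We solve MST $k$-interdiction in time $\Ot(m+n^{\lceil k/2\rceil})$, and handle matroids over a fixed finite field with one extra factor of $r$ (Theorem~\ref{thm:mitm}). Our main result, Theorem~\ref{thm:main}, is that MST $k$-interdiction and $k$-SUM are equivalent for every fixed $k\ge2$. For unit costs we reach time $\Ot(m+n^{k/3+O(k^{4/5})})$ (Theorem~\ref{thm:unit}).

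Section~\ref{sec:hard} shows that the unit-cost problem is W[1]-hard with weights in $\{0,1,2\}$, and that the bound $\binom{r+k}{k}$ of \cite{WF} is optimal in the oracle model.

Our improvements concern fixed $k$. The hidden factors are as large as $(\log n)^{O(k^4)}$, and we make no claim about practical performance.

\section{Reduction to key matching}\label{sec:red}

An instance of \emph{key matching} consists of lists $L_1,\dots,L_g$. Each item $x\in L_i$ has a cost, a profit, and a \emph{key} $\kappa_{il}(x)$ for every $l\ne i$. A tuple $(x_1,\dots,x_g)\in L_1\times\dots\times L_g$ is \emph{matched} if $\kappa_{il}(x_i)=\kappa_{li}(x_l)$ for all $i\ne l$. The goal is to find a matched tuple of total cost at most $C$ and maximum total profit. All keys in this paper have $O(\log m)$ bits.

We begin with a formula for $F$. Let $M$ be represented over a field $\F$, and let $B$ be its greedy basis. Bring the representation to the form $[\,I\mid H\,]$, where the rows of $H$ are indexed by $B$ and its columns by $E\sm B$. Define $u_e\in\F^{E\sm B}$ to be row $e$ of $H$ if $e\in B$, and the unit vector at $e$ otherwise. Let $\lead(v)$ be the smallest index at which $v$ is nonzero, with $\lead(0)=\infty$.

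\begin{lemma}\label{lem:pivot}
Let $X=\{e_1,\dots,e_j\}$ be a set of $j$ elements with $F(X)<\infty$. Then $u_{e_1},\dots,u_{e_j}$ are linearly independent, and
\[
F(X)=w(B)-w(X)+\max_{\Gamma}\sum_{a=1}^j w_{\lead(\sum_i\Gamma_{ai}u_{e_i})},
\]
where $\Gamma$ ranges over the invertible $j\times j$ matrices over $\F$.
\end{lemma}
\begin{proof}
The greedy basis of $M\sm X$ contains $B\sm X$. It therefore equals $(B\sm X)\cup R$, where $R$ is the greedy basis of $(M/(B\sm X))\sm X$. This minor is represented by the submatrix of $H$ with rows $B\cap X$ and columns $E\sm(B\cup X)$. The submatrix has full row rank because $F(X)<\infty$, and $R$ is the set of leads of the nonzero vectors in its row space.

The span $V$ of the vectors $u_{e_i}$ is the direct sum of this row space, padded with zeros, and the span of the unit vectors at $X\sm B$. Hence $\dim V=j$, and the nonzero vectors of $V$ have the set of leads $\Lambda=R\cup(X\sm B)$. It follows that $F(X)=w(B)-w(X)+w(\Lambda)$.

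For each $t$, the vectors of $V$ with lead at least $t$ form a subspace of dimension $|\{f\in\Lambda:f\ge t\}|$. A basis of $V$ contains at most this many such vectors. Since $w$ is non-decreasing, the leads of any basis have total weight at most $w(\Lambda)$. A basis in echelon form attains equality.
\end{proof}

The lead of a linear combination still depends on all of $e_1,\dots,e_j$ at once. The next definitions describe how we split it up.

Think of $g$ \emph{parties}, where party $i$ holds an input $x_i$ from a finite set $S_i$. A \emph{scheme} gives each $x_i\in S_i$ a key $\kappa_{il}(x_i)$ for every $l\ne i$, and an \emph{estimate} $\tau_i(x_i)\in\{0,1,\dots,m,\infty\}$. The \emph{value} of the scheme at $x=(x_1,\dots,x_g)$ is $\min_i\tau_i(x_i)$ if $x$ is matched, and $0$ otherwise. A \emph{cover} of a function $\tau$ is a family of schemes whose maximum value at each $x$ equals $\tau(x)$. A \emph{test} is a function that equals $\infty$ if some condition holds and $0$ if it fails.

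\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(i)] If $\tau$ and $\tau'$ have covers of sizes $K$ and $K'$, then $\max(\tau,\tau')$ has a cover of size $K+K'$, and $\min(\tau,\tau')$ has one of size $KK'$.
\item[(ii)] Without changing the size of a cover, we may add a party whose input is irrelevant, or merge parties whose inputs are functions of one common input.
\item[(iii)] Suppose two parties hold $h$-bit numbers $\alpha$ and $\beta$. The test ``$\alpha<\beta$, and their longest common prefix has length $d$'' has a cover of size $1$. The tests $\alpha<\beta$ and $\alpha\le\beta$ have covers of size $O(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For the maximum, take the union of the covers. For the minimum, combine each pair of schemes by concatenating the keys and taking the smaller estimate.

(ii) A new party gets empty keys and estimate $\infty$. A merged party concatenates its keys. Its estimate is the smallest of the old estimates, or $0$ if the keys among the merged parties disagree.

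(iii) Use the first $d$ bits as the key. The first party has estimate $\infty$ if its next bit is $0$, and the second if its next bit is $1$. All other estimates are $0$. Taking the union over $d$ covers $\alpha<\beta$, and $\alpha\le\beta$ is the same as $\alpha<\beta+1$.
\end{proof}

\begin{theorem}\label{thm:frame}
Let $\F$ be a fixed finite field, let $1\le j_1+\dots+j_g=j\le k$ with $g\le k+1$, and put $S_i=E_0^{j_i}$. Regard each $x\in S_1\times\dots\times S_g$ as a sequence $(e_1,\dots,e_j)$, and write $X$ for the set of its entries. Suppose that for each nonzero $\gamma\in\F^j$ we have a cover, of size at most $K$, of a function that equals $\lead(\sum_i\gamma_iu_{e_i})$ on increasing sequences.

Then there are $O((K\log^{2k}m)^k)$ key matching instances with lists $L_i\se S_i$, each constructible in time $\Ot(\sum_i|S_i|)$, such that:
\begin{enumerate}
\item[(a)] every matched tuple is an increasing sequence, with cost $c(X)$ and profit at most $F(X)-w(B)$;
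\item[(b)] every increasing sequence is matched in some instance with profit exactly $F(X)-w(B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rules}, we can take the minimum of each given function with the tests $e_1<e_2,\ \dots,\ e_{j-1}<e_j$. The functions then vanish on sequences that are not increasing, and the covers have size $O(K\log^km)$.

An instance is specified by an invertible matrix $\Gamma$ and three choices for each row $a$ of $\Gamma$:
\begin{itemize}
\item a scheme from the cover for that row, with estimates $\tau^a_i$;
\item a party $i(a)$;
\item for each $l\ne i(a)$, a scheme from the cover of the test $\tau^a_{i(a)}(x_{i(a)})\le\tau^a_l(x_l)$, with $\infty$ encoded as $m+1$.
\end{itemize}
Concatenate the keys of all chosen schemes. Obtain $L_i$ from $S_i$ by removing every item that has estimate $0$ in a chosen scheme, or has $\tau_i^a=\infty$ for some $a$ with $i(a)=i$. The cost of $x_i$ is the total cost of its entries. Its profit is $\sum_{a:i(a)=i}w_{\tau_i^a(x_i)}$ minus the total weight of its entries.

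Let $x$ be matched. Every chosen scheme has a nonzero value at $x$, so $x$ is increasing and all the chosen tests hold. The scheme for row $a$ thus has value $\tau^a_{i(a)}(x_{i(a)})$, which is at most $\lead(\sum_i\Gamma_{ai}u_{e_i})$. Now (a) follows from Lemma~\ref{lem:pivot}.

For (b), take a maximizing $\Gamma$ in Lemma~\ref{lem:pivot}. For each row take a scheme whose value is the lead, which is finite. Let $i(a)$ be a party with the smallest estimate, and take schemes that confirm the tests.
\end{proof}

Consequently, $\OPT-w(B)$ is the largest of $0$ and the optima of these instances for $j=1,\dots,k$. It remains to construct small covers.

\subsection{Matroids over finite fields}

With two parties, a cover can be read off from a sorted list.

\begin{lemma}\label{lem:linear}
For $g=2$, the covers required in Theorem~\ref{thm:frame} exist with $K=O(\log m)$. They can be computed in time $\Ot(m(|S_1|+|S_2|))$.
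\end{lemma}
\begin{proof}
Write the linear combination as $v-v'$, where $v$ depends only on $x_1$ and $v'$ only on $x_2$. Sort all distinct vectors of either kind lexicographically, and number them consecutively from $0$ using $h=O(\log m)$ bits.

For each $0\le d<h$ define a scheme as follows. The key of a party is the first $d$ bits of the number of its vector. Let $z$ be the vector whose number is this key followed by $10\cdots0$. The estimates are $\lead(v-z)$ and $\lead(v'-z)$, or $0$ if there is no such $z$.

If the keys match, both parties use the same $z$, so the value is at most $\lead(v-v')$. Suppose $v\ne v'$, and let $d$ be the length of the longest common prefix of their numbers. Then $z$ lies weakly between $v$ and $v'$ in the sorted order. It therefore shares their common prefix, and the value equals $\lead(v-v')$. One more scheme, with the whole number as key and estimates $\infty$, handles the case $v=v'$.
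\end{proof}

\subsection{Graphic matroids}

For graphs we can give each deleted edge a party of its own. We work over $\F_2$. If $e\in B$, then $u_e$ indicates the non-tree edges that cross the fundamental cut of $e$.

We first lay the graph out on a line, as in \cite{DP}. Run a depth-first search of the tree $B$ and write down a sequence of symbols. On entering and on leaving the subtree below a tree edge $e$, write a \emph{marker} of $e$. On first reaching a vertex, write one symbol for each end of a non-tree edge at that vertex. For each non-tree edge $e$, also write a marker of $e$ immediately before and immediately after one of its two ends.

The sequence has at most $4m$ symbols, and we index its positions by $h$-bit strings with $h=O(\log m)$. Each non-tree edge is now a \emph{chord} between two positions. For every edge $e$, the vector $u_e$ indicates the chords with exactly one end between the two markers of $e$.

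Given a set $Y$ of edges, colour each non-marker position by the parity of the number of markers of $Y$ to its left. Then $\sum_{e\in Y}u_e$ indicates the bichromatic chords. So we need a cover for the smallest bichromatic chord, as a function of $q=2|Y|$ markers.

\subsubsection{Partial colourings}

A \emph{node} of depth $d$ is the interval of all positions with a given prefix of length $d$. The nodes form a binary tree. Let $d(x,z)$ be the length of the longest common prefix of $x$ and $z$.

A \emph{pattern} consists of a set $D\se\{0,\dots,h-1\}$ with $|D|<q$, and colours $\lambda_d,\rho_d\in\{0,1\}$ for each $d\in\{0,\dots,h-1\}\sm D$. We require that $(\lambda_d,\rho_d)=(\lambda_{d+1},\rho_{d+1})$ whenever both pairs are defined. A pattern and a marker $x$ define a partial colouring. A position $z\ne x$ with $d=d(x,z)\notin D$ gets colour $\lambda_d$ if $z<x$, and colour $\rho_d$ if $z>x$. All other positions are uncoloured. In the proof of Theorem~\ref{thm:graphic}, this will be the part of the true colouring that the holder of $x$ can work out alone.

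Let $P$ be a node of depth $d$ that contains $x$. The colouring outside $P$ depends only on $P$ and the pattern. To describe the inside, let $d'$ be the smallest element of $D\cup\{h\}$ with $d'\ge d$. The \emph{core} $P^\circ$ is the node of depth $d'$ that contains $x$. The parts of $P$ to the left and right of the core are its \emph{flanks}, and either may be empty. If $d'>d$, the whole left flank has colour $\lambda_d$ and the whole right flank has colour $\rho_d$. We call $P$ \emph{split} if $d'>d$ and $\lambda_d\ne\rho_d$. If $P$ is not split, then $P\sm P^\circ$ is monochromatic.

Now fix two patterns, with depth sets $D$ and $D'$, and two markers $x$ and $y$. Let $A_0,A_1$ be the colour classes given by $x$ and the first pattern. Let $A'_0,A'_1$ be those given by $y$ and the second.

Represent a chord $f$ with ends $z,z'$ by two \emph{points} $(z,z')$ and $(z',z)$, both with \emph{time} $f$. The coordinates of a point are its \emph{row} and \emph{column}. Order all points by time, breaking ties in a fixed way. Let $\first(Z)$ be the smallest time of a point in $Z$, or $\infty$ if there is none. The function we wish to cover is
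\[
\tau(x,y)=\first\big((A_0\times A'_1)\cup(A_1\times A'_0)\big).
\]
Call a point \emph{early} if its time is less than $\tau(x,y)$. Thus no early point has its row and column coloured differently.

A pair of nodes $(P,Q)$ with $x\in P$ and $y\in Q$ is \emph{settled} if, for each colour $\chi$, at least one of the sets
\begin{equation}\label{eq:settled}
(A_\chi\cap P)\times Q\qquad\text{and}\qquad P\times(A'_{1-\chi}\cap Q)
\end{equation}
contains no early point. The first set does not depend on $y$ and the second does not depend on $x$, so each can be checked by one party.

The difficulty is for the two parties to arrive at the same settled pair, since each must name a node that contains the other's marker. They do this by following chords. The \emph{probes of $x$ at $(P,Q)$} are the columns of the following points, whenever these exist:
\begin{enumerate}
\item[(P1)] for each colour $\chi$, the first point of $(A_\chi\cap P)\times Q$;
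\item[(P2)] for each node $\hat P$ with $x\in\hat P\se P$, the first point $p$ of $\hat P\times Q$; and, for each of the two parts $J$ of $P$ to the left and right of $\hat P$, a point of smallest column and a point of largest column among the points of $J\times Q$ that precede $p$.
\end{enumerate}
There are $O(h)$ probes, and they depend only on $x$, its pattern, $P$ and $Q$. The probes of $y$ are defined symmetrically and are rows.

\begin{lemma}\label{lem:step}
Let $x\in P$ and $y\in Q$, and suppose that $(P,Q)$ is not settled. Then, possibly after exchanging the roles of the two parties, some node $\hat Q$ with $Q^\circ\se\hat Q\se Q$ contains a probe of $x$ at $(P,Q)$. Moreover, either $\hat Q=Q^\circ$, or $(P,Q^+)$ is settled, where $Q^+$ is the child of $\hat Q$ that contains $y$.
\end{lemma}
\begin{proof}
\emph{Case 1: one of the nodes is not split.} By symmetry, let all of $P\sm P^\circ$ have colour $\chi$.

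Suppose that $P\times(A'_{1-\chi}\cap Q)$ contains an early point. Its first point is then early, so the row of that point does not have colour $\chi$ and must lie in $P^\circ$. This row is a probe of $y$ by (P1), and we are done.

Suppose instead that this set contains no early point. Then the condition on \eqref{eq:settled} holds for $\chi$, so it fails for $1-\chi$. Hence the first point of $(A_{1-\chi}\cap P)\times Q$ is early. Its column cannot have colour $\chi$, because the point is early. It cannot have colour $1-\chi$, by our supposition. So the column is uncoloured and lies in $Q^\circ$. It is a probe of $x$ by (P1).

\emph{Case 2: both nodes are split.} Since the pair is not settled, $P\times Q$ contains an early point. Let $\hat P$ be the smallest node with $P^\circ\se\hat P\se P$ such that $\hat P\times Q$ contains an early point, and let $p$ be the first point of $\hat P\times Q$. Define $\hat Q$ and the first point $p'$ of $P\times\hat Q$ in the same way. By symmetry, assume that $p'$ equals or precedes $p$.

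If the row of $p'$ lies in $\hat P$, then $p'=p$, and the column of $p$ is a probe of $x$ in $\hat Q$.

Otherwise the row of $p'$ lies in one of the two parts $J$ of $P\sm\hat P$. This part is contained in a flank, so it has a single colour $\chi$. Consider the points of $J\times Q$ that precede $p$. They include $p'$, whose column lies in $\hat Q$. They are all early, so none of their columns has colour $1-\chi$. Since $Q$ is split, either all of $Q$ to the right of $\hat Q$ has colour $1-\chi$, or all of $Q$ to the left of $\hat Q$ does. In the first case the largest of their columns lies in $\hat Q$, and in the second case the smallest does. Both are probes of $x$ by (P2).

Finally, if $\hat Q\ne Q^\circ$, then $Q^+\supseteq Q^\circ$. By the minimality of $\hat Q$, the set $P\times Q^+$ has no early point, so $(P,Q^+)$ is settled.
\end{proof}

\begin{lemma}\label{lem:pair}
For any two patterns, the function $\tau(x,y)$ has a cover of size $h^{O(q)}$, which can be computed in time $\Ot(m)$.
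\end{lemma}
\begin{proof}
A \emph{move for $x$} changes a pair $(P,Q)$ in one of two ways. It replaces $P$ by any node containing $x$, or it replaces $Q$ by any node whose parent contains a probe of $x$ at $(P,Q)$. Let $\N(x)$ list the pairs that can be reached from (root, root) in at most $2q$ moves for $x$. There are $O(h^2)$ possible moves at each step, so $|\N(x)|\le h^{O(q)}$. Define $\N'(y)$ symmetrically.

We claim that $\N(x)\cap\N'(y)$ contains a settled pair. Start at (root, root). While the current pair is not settled, apply Lemma~\ref{lem:step} and replace $Q$ by $Q^+$, or do the symmetric thing to $P$. The child $Q^+$ exists because $\hat Q$ contains both the marker $y$ and the end of a chord. This replacement is a move for $x$ and also a move for $y$. It either settles the pair or takes the depth of one node past an element of $D$ or $D'$. So the process stops after at most $|D|+|D'|+1\le2q$ moves, which proves the claim.

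A scheme is specified by an index into $\N(x)$, an index into $\N'(y)$, and the choice of one \emph{responsible} party for each $\chi\in\{0,1\}$. The key of a party is the pair $(P,Q)$ at its index. If its list is too short, its estimate is $0$. Otherwise the estimates of $x$ and $y$ are, respectively,
\begin{align*}
&\first\Big(\bigcup_{\chi}A_\chi\times(A'_{1-\chi}\sm Q)\ \cup\bigcup_{\chi:\ x\text{ responsible}}(A_\chi\cap P)\times Q\Big),\\
&\first\Big(\bigcup_{\chi}(A_\chi\sm P)\times A'_{1-\chi}\ \cup\bigcup_{\chi:\ y\text{ responsible}}P\times(A'_{1-\chi}\cap Q)\Big).
\end{align*}
Here the first party computes $A'_{1-\chi}\sm Q$ from $Q$ and the second pattern, as if $y\in Q$. The second party computes $A_\chi\sm P$ likewise.

If the keys match, then indeed $x\in P$ and $y\in Q$. The two displayed sets then together contain $(A_0\times A'_1)\cup(A_1\times A'_0)$, so the value is at most $\tau(x,y)$. For a common settled pair, we can assign the responsibilities so that neither set contains an early point. The value is then exactly $\tau(x,y)$.

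Each colour class is a union of at most $h$ nodes. All probes and estimates can therefore be found with polylogarithmically many queries for the first point in a rectangle, using binary search for the extreme columns in (P2). A range tree answers such queries in polylogarithmic time after $\Ot(m)$ preprocessing.
\end{proof}

\subsubsection{Combining the parties}

\begin{theorem}\label{thm:graphic}
In time $\Ot(m)$, MST $k$-interdiction reduces to $(\log n)^{O(k^4)}$ key matching instances. Each has at most $k$ lists, and each list consists of $O(n)$ edges with their original costs.
\end{theorem}
\begin{proof}
Let $q\le2k$ parties hold markers $x_1,\dots,x_q$. The \emph{shape} of a tuple of distinct markers records, for all $i\ne l$, the number $d_{il}=d(x_i,x_l)$ and whether $x_i<x_l$. There are at most $(2h)^{q^2}$ shapes. By Lemma~\ref{lem:rules}, the test for a given shape has a cover of size $1$.

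Fix a shape. Give party $i$ the pattern with $D_i=\{d_{il}:l\ne i\}$ and, modulo $2$,
\[
\lambda_d=|\{l\ne i:d_{il}<d,\ x_l<x_i\}|,\qquad
\rho_d=\lambda_d+1+|\{l\ne i:d_{il}>d\}|.
\]
For a tuple of this shape, the partial colouring of party $i$ agrees with the true colouring. To see this, let $d(x_i,z)=d\notin D_i$. If $d_{il}<d$, then $x_l<z$ exactly when $x_l<x_i$. If $d_{il}>d$ or $l=i$, then $x_l<z$ exactly when $x_i<z$.

Moreover, every end $z$ of a chord is coloured by some party. Choose $i$ to maximize $d=d(x_i,z)$. If $d=d_{il}$ for some $l$, then $z$ and $x_l$ both differ from $x_i$ first in bit $d+1$. This gives $d(x_l,z)>d$, a contradiction.

So, on tuples of this shape, the smallest bichromatic chord is the minimum of the $q^2$ functions $\tau(x_i,x_l)$, where we include $i=l$. Take the minimum of these functions and the shape test, and then the maximum over all shapes. By Lemmas~\ref{lem:rules} and~\ref{lem:pair}, the result has a cover of size $h^{O(q^3)}$.

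Now merge the two parties that hold the markers of the same edge, and add parties for the edges with $\gamma_i=0$. This gives the covers required by Theorem~\ref{thm:frame}, with $g=j$, $S_i=E_0$ and $K=h^{O(k^3)}$. After preprocessing there are $O(n)$ edges, and the result follows.
\end{proof}

\section{Exact algorithms}\label{sec:exact}

We now solve key matching in three ways.

\subsection{Meeting in the middle}

\begin{theorem}\label{thm:mitm}
The following bounds hold deterministically, for arbitrary weights and costs.
\begin{enumerate}
\item[(a)] MST $k$-interdiction can be solved in time $\Ot(m+n^{\lceil k/2\rceil})$.
\item[(b)] For matroids given by a matrix over a fixed finite field, $k$-interdiction can be solved in time $\Ot(r^{\lceil k/2\rceil+1})$ after $O(1)$ Gaussian eliminations.
\end{enumerate}
\end{theorem}
\begin{proof}
Key matching with $g$ lists of length $N$ can be solved in time $\Ot(N^{\lceil g/2\rceil})$ by the method of \cite{HS}. Divide the lists into two halves, and enumerate the matched tuples of each half. Label each tuple by its keys towards the other half. Sort the tuples of the second half by label and then by cost, and compute running maxima of the profit within each label. One binary search then finds the best affordable partner of a tuple from the first half.

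Part (a) now follows from Theorem~\ref{thm:graphic}. Part (b) follows from Theorem~\ref{thm:frame} and Lemma~\ref{lem:linear}, with $j_1=\lceil j/2\rceil$ and $j_2=\lfloor j/2\rfloor$.
\end{proof}

In particular, the two most vital edges can be found in near-linear time.

Representability over $\F$ is preserved by duality. By \cite[Proposition 5.1]{WF}, part (b) therefore also solves the \emph{inclusion-interdiction} problem, in which the adversary forces elements into the basis. The bound holds with $m$ in place of $r$, and it applies to all graphs, planar or not.

\subsection{Equivalence with \texorpdfstring{$k$}{k}-SUM}\label{sec:ksum}

\begin{theorem}\label{thm:main}
Fix $k\ge2$.
\begin{enumerate}
\item[(a)] MST $k$-interdiction with $b$-bit numbers can be solved deterministically in time $m(b\log m)^{O(1)}$, plus $(b\log n)^{O(1)}$ calls to $k$-SUM on lists of $O(n)$ integers with $O(b+\log n)$ bits.
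\item[(b)] $k$-SUM on lists of $N$ integers with $b$ bits reduces in linear time to one instance of MST $k$-interdiction, with $O(N)$ edges and $O(b)$-bit numbers.
\end{enumerate}
Hence, for polynomially bounded numbers and any $\alpha\ge1$, MST $k$-interdiction can be solved in time $\Ot(m+n^\alpha)$ if and only if $k$-SUM can be solved in time $\Ot(N^\alpha)$.
\end{theorem}
\begin{proof}
(a) By Theorem~\ref{thm:graphic}, it suffices to solve key matching with $g\le k$ lists. Binary search on the profit leaves a decision problem with two inequalities, one for cost and one for profit. After negating and shifting the profits, both have the form $\sum_ia_i\le T$. Here $a_i\ge0$ depends only on $x_i$, and all numbers are below $2^{b'}$ with $b'=O(b+\log n)$. We may assume $T\ge0$.

We replace each inequality by a few equations, following the idea of \cite{NLZ}. Put
\[
\Delta_s=\lfloor T/2^s\rfloor-\sum_i\lfloor a_i/2^s\rfloor .
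\]
Then $\Delta_{b'}=0$ and $2\Delta_{s+1}-g\le\Delta_s\le2\Delta_{s+1}+1$. If some $\Delta_s\ge g$, the lower bound gives $\Delta_0\ge g$. Conversely, if $\Delta_0\ge g$, the last $s$ with $\Delta_s\ge g$ has $\Delta_s<2g$ by the upper bound. So $\Delta_0\ge0$ holds if and only if $0\le\Delta_0<g$, or $g\le\Delta_s<2g$ for some $s<b'$. This is a disjunction of $O(b')$ equations.

Choose one such equation for each of the two inequalities, and add the equations $\kappa_{il}(x_i)-\kappa_{li}(x_l)=0$. We obtain $O(1)$ equations, each a sum of terms that depend on single items. Using them as the digits of a number in a sufficiently large base, as in \cite{AL}, gives one instance of $g$-SUM. Pad it with $k-g$ lists equal to $\{0\}$.

(b) After shifting, we may assume that the entries lie in $[0,Z)$ and that the target $t$ lies in $[0,K)$, where $K=kZ$. Put $T=K(k+1)^k$. Replace each entry $a$ of list $i$ by $a'$, and define the capacity, as follows:
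\[
a'=a+K(k+1)^{i-1}+T,\qquad C=t+K\sum_{i=1}^k(k+1)^{i-1}+kT.
\]
Since $C<(k+1)T$, at most $k$ of the new numbers fit in the budget. Compare remainders modulo $K$, and then the base-$(k+1)$ digits of the quotients. This shows that a set of new numbers sums to $C$ exactly when it takes one entry from each list and those entries sum to $t$.

For each entry create a triangle, and let all the triangles share one vertex. The three edges of the triangle have (weight, cost) equal to $(0,a')$, $(0,C+1)$ and $(a',C+1)$. Then $F(X)=c(X)$ for every $X\in\U$. So $\OPT=C$ if and only if the $k$-SUM instance has a solution.
\end{proof}

Every algorithm for $k$-SUM thus transfers to interdiction, including those of \cite{CIMY} for odd $k$. The bounds of \cite{AVW,Carmel} quoted earlier give the following.

\begin{corollary}
With polynomially bounded weights and costs, MST $3$-interdiction can be solved deterministically in time $\Ot(m+n^{1.9992})$, and with bounded error in time $\Ot(m+n^{1.921})$.
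\end{corollary}

\subsection{Unit costs}

The instances in Theorem~\ref{thm:main}(b) have a large capacity. When $C$ is small, dynamic programming beats meeting in the middle.

\begin{lemma}\label{lem:third}
Key matching with a fixed number $g$ of lists of length at most $N$ can be solved deterministically in time $\Ot(CN^{g/3+O(g^{4/5})})$.
\end{lemma}

The idea is a trade-off. If a few keys nearly determine an item, then there are few matched tuples on half of the lists. If they do not, then the keys between the two halves take few values. The proof is in Appendix~\ref{app}. Combining the lemma with Theorem~\ref{thm:graphic} gives the following.

\begin{theorem}\label{thm:unit}
MST $k$-interdiction can be solved deterministically in time $\Ot(m+Cn^{k/3+O(k^{4/5})})$. In particular, the $k$ most vital edges can be found in time $\Ot(m+n^{k/3+O(k^{4/5})})$, for arbitrary weights.
\end{theorem}

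\section{Hardness results}\label{sec:hard}

The first result shows that the algorithm of \cite{GS} for weights in $\{0,1\}$ cannot be extended to one more weight, unless $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{theorem}
The $k$ most vital edges problem is W[1]-hard with parameter $k$, even if all weights lie in $\{0,1,2\}$.
\end{theorem}
\begin{proof}
We reduce from the problem of finding a clique of size $s\ge4$ in a simple graph $G'$. Put $k=4\binom s2$, and call $k+1$ parallel edges a \emph{bundle}.

Start with a vertex $o$. For each vertex $v$ of $G'$, with incident edges $e_1,\dots,e_d$ where $d\ge1$, add a cycle
\[
o,\ y_{v,0},\ x_{v,e_1},\ y_{v,1},\ \dots,\ x_{v,e_d},\ y_{v,d},\ o
\]
of edges of weight $0$. Join every $y$-vertex to $o$ by a bundle of weight $1$. For each edge $e=uv$ of $G'$, join $x_{u,e}$ to $x_{v,e}$ by a bundle of weight $1$. Join every $x$-vertex to $o$ by a bundle of weight $2$.

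No bundle can be destroyed, so we may assume that $X$ consists of cycle edges. Let $\beta$ be the number of cycles that $X$ meets. Let $\alpha$ be the number of edges $e=uv$ of $G'$ for which $X$ contains all four cycle edges at $x_{u,e}$ and $x_{v,e}$. After $X$ is deleted, the edges of weight $0$ form $1+|X|-\beta$ components, and the edges of weight at most $1$ form $1+\alpha$ components. By Kruskal's algorithm,
\[
F(X)=|X|-\beta+\alpha.
\]
A clique of size $s$ gives a set with $F(X)=k-s+\binom s2$.

Conversely, suppose that $F(X)\ge k-s+\binom s2$, so that $\alpha-\beta\ge\binom s2-s$. The quadruples counted by $\alpha$ are disjoint, so $\alpha\le\binom s2$, and therefore $\beta\le s$. The $\alpha$ edges have their ends among $\beta$ vertices of $G'$, so $\alpha\le\binom\beta2$. Since $s\ge4$, we have $\binom\beta2-\beta<\binom s2-s$ whenever $\beta<s$. Hence $\beta=s$ and $\alpha=\binom s2$, and these $\beta$ vertices form a clique.
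\end{proof}

The graph can be made simple with a gadget like that of \cite{GS}. Replace each bundle by a new clique on $k+2$ vertices with edges of weight $0$. Join all of its vertices to one end of the bundle with weight $0$, and to the other end with the weight of the bundle.

The second result shows that our algorithms need the representation of the matroid. It uses the classical device of hiding a single dependent set \cite{JK}.

\begin{proposition}
Let $r,k\ge1$. Every deterministic algorithm for $k$-interdiction on matroids of rank $r$, given by an independence oracle, makes at least $\binom{r+k}{k}$ queries in the worst case. This holds even with unit costs and weights in $\{0,1\}$.
\end{proposition}
\begin{proof}
Take $r+k$ elements of weight $0$ and one element of weight $1$, with unit costs and $C=k$. In the uniform matroid of rank $r$ we have $\OPT=0$.

For any set $S$ of $r$ elements of weight $0$, the $r$-sets other than $S$ are also the bases of a matroid. In that matroid $\OPT=1$, attained by deleting the other $k$ elements of weight $0$. Its oracle differs from the uniform one only on $S$. So, on the uniform matroid, a correct algorithm must query every such $S$.
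\end{proof}

\section{Conclusion}

For every fixed $k\ge2$, MST interdiction with arbitrary costs has the same exponent as $k$-SUM. This exponent is at most $\lceil k/2\rceil$, and determining it is a question about $k$-SUM alone. For oracle matroids the exponent is $k$.

We have not determined the exponent for unit costs. It is at most $k/3+o(k)$, and the problem is W[1]-hard, but we have no matching lower bound. We also do not know whether the equivalence with $k$-SUM extends to binary matroids. Finally, it would be useful to reduce the polylogarithmic factors far enough to combine our reduction with the branch-and-bound method of \cite{WF}.

\begin{thebibliography}{99}\small
\bibitem{AL} Abboud A, Lewi K (2013) Exact weight subgraphs and the $k$-sum conjecture. In: ICALP
\bibitem{ANS} Abo Khamis M, Ngo HQ, Suciu D (2017) What do Shannon-type inequalities, submodular width, and disjunctive Datalog have to do with one another? In: PODS
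\bibitem{AVW} Alman J, Vassilevska Williams V (2026) Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783
\bibitem{Alon} Alon N, Newman I, Shen A, Tardos G, Vereshchagin N (2007) Partitioning multi-dimensional sets in a small number of ``uniform'' parts. European Journal of Combinatorics 28
\bibitem{BTV} Bazgan C, Toubaline S, Vanderpooten D (2012) Efficient determination of the $k$ most vital edges for the minimum spanning tree problem. Computers \& Operations Research 39(11):2888--2898
\bibitem{Carmel} Carmel A (2026) 3SUM in $O(n^{1.921})$ time via selected-entries subset convolution. arXiv:2612.10907
\bibitem{CIMY} Chan TM, Itakura R, Ma Z, Yu Y (2026) 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012
\bibitem{DP} Duan R, Pettie S (2010) Connectivity oracles for failure prone graphs. In: STOC
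\bibitem{FS} Frederickson GN, Solis-Oba R (1999) Increasing the weight of minimum spanning trees. Journal of Algorithms 33(2):244--266
\bibitem{GS} Guo J, Shrestha YR (2014) Parameterized complexity of edge interdiction problems. arXiv:1401.2532
\bibitem{HS} Horowitz E, Sahni S (1974) Computing partitions with applications to the knapsack problem. Journal of the ACM 21(2):277--292
\bibitem{JK} Jensen PM, Korte B (1982) Complexity of matroid property algorithms. SIAM Journal on Computing 11(1):184--190
\bibitem{Liang} Liang W (2001) Finding the $k$ most vital edges with respect to minimum spanning trees for fixed $k$. Discrete Applied Mathematics 113:319--327
\bibitem{LS} Linhares A, Swamy C (2017) Improved algorithms for MST and metric-TSP interdiction. arXiv:1706.00034
\bibitem{LWWY} Luo J, Wang C, Wang C, Yu W (2026) Two $(2+\epsilon)$-approximation algorithms for minimum spanning tree interdiction. arXiv:2611.24526
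\bibitem{Marx} Marx D (2013) Tractable hypergraph properties for constraint satisfaction and conjunctive queries. Journal of the ACM 60(6)
\bibitem{McD} McDiarmid C (1989) On the method of bounded differences. In: Surveys in Combinatorics, pp 148--188
\bibitem{NLZ} Nederlof J, van Leeuwen EJ, van der Zwaan R (2012) Reducing a target interval to a few exact queries. In: MFCS
\bibitem{SS} Smith JC, Song Y (2020) A survey of network interdiction models and algorithms. European Journal of Operational Research 283(3):797--811
\bibitem{WF} Weninger N, Fukasawa R (2024) Interdiction of minimum spanning trees and other matroid bases. arXiv:2407.14906
\bibitem{Zen} Zenklusen R (2015) An $O(1)$-approximation for minimum spanning tree interdiction. In: FOCS, pp 709--728
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:third}}\label{app}

The general strategy is to split the input into uniform parts and to choose a different dynamic program for each part. It comes from the work on submodular width \cite{Marx,ANS}, and the splitting step is in the spirit of \cite{Alon}. We may assume that $N\ge2$ and that $g$ exceeds a large absolute constant.

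\paragraph{Uniform lists.}
For $J\se\{1,\dots,g\}$, a \emph{$J$-class} of $L_i$ is a maximal set of items that agree on the keys $\kappa_{il}$ for all $l\in J\sm\{i\}$. Call a list \emph{uniform} if, for each $J$, the sizes of its $J$-classes differ by at most a factor $\Ot(1)$. We first split each list $L$ into $\Ot(1)$ uniform lists.

Let $\beta=(1+\log_2N)^{2^g}$. Group the items by the vector $(s_J)_J$, where $s_J$ is the floor of the binary logarithm of the size of the item's $J$-class. Take the largest group. It has at least $|L|/\beta$ items and meets at most $|L|/2^{s_J}$ of the $J$-classes.

While some $J$-class has a positive number of remaining items that is below $2^{s_J}/(2^{g+1}\beta)$, discard those items from the group. At most $|L|/(2\beta)$ items are discarded in total. The rest of the group is uniform, with ratio at most $2^{g+2}\beta$. Remove it from $L$ and repeat. The process ends after $O(\beta\log N)$ rounds.

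By trying all combinations of parts, we may assume that every list is uniform. Let $H_i(J)$ be the entropy, to base $N$, of the $J$-class of a uniformly random item of $L_i$. The function $H_i$ is monotone and submodular, with values in $[0,1]$. By uniformity, and up to factors $\Ot(1)$, the list $L_i$ has $N^{H_i(J)}$ $J$-classes, each of size $|L_i|N^{-H_i(J)}$.

\paragraph{Removing influential lists.}
Start with $Z=\emptyset$. While some index $l$ satisfies
\[
\sum_i\big(H_i(Z\cup\{l\})-H_i(Z)\big)>g^{1/4},
\]
add $l$ to $Z$. Since $\sum_iH_i\le g$, we end with $|Z|\le g^{3/4}$. Try all matched choices of items from the lists indexed by $Z$. Each choice restricts every other list to at most one $Z$-class.

Let $I$ be the complement of $Z$, and put $\phi_i(J)=H_i(Z\cup J)-H_i(Z)$. The functions $\phi_i$ are monotone and submodular, with values in $[0,1]$ and $\phi_i(\emptyset)=0$. They satisfy
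\begin{equation}\label{eq:infl}
\sum_i\phi_i(\{l\})\le g^{1/4}\qquad\text{for every }l\in I.
\end{equation}
The restricted list $i$ has $\Ot(N^{\phi_i(J)})$ $J$-classes, each of size $\Ot(N^{1-\phi_i(J)})$.

\paragraph{The dynamic program.}
Fix an order of $I$, and let $J$ be a prefix. The table for $J$ is indexed by a total cost at most $C$ and by the vector of all keys from $J$ to $I\sm J$. It stores the best profit of a matched tuple on $J$ with these data. Only vectors that occur are stored. The next table is obtained by trying each item of the next list against each entry, so the number of vectors grows by at most a factor $N$ per step.

The number of vectors is $\Ot(N^{\min(a,b)})$, where
\[
a=\sum_{i\in J}\big(1-\phi_i(\{l\in I:l\text{ precedes }i\})\big),\qquad b=\sum_{i\in J}\phi_i(I\sm J).
\]
Indeed, choosing the items in order shows that there are $\Ot(N^a)$ matched tuples on $J$. Counting the keys of each list separately shows that there are $\Ot(N^b)$ vectors.

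We run the program on a prefix, and in reverse order on the complementary suffix. The two final tables are then joined as in the proof of Theorem~\ref{thm:mitm}.

\paragraph{Choosing the order.}
Draw independent uniform numbers $\theta_i\in[0,1]$, and order $I$ by them. Fix $\alpha\le1/2$ and let $J=\{i:\theta_i\le\alpha\}$.

Let $\psi_i(t)$ be the expected value of $\phi_i$ on a random subset of $I$ that contains each index independently with probability $t$. Its derivative is a sum of expected marginal values, so $\psi_i$ is concave by submodularity. Hence $\psi_i(t)\ge t\,\psi_i(1-\alpha)/(1-\alpha)$ for $t\le\alpha$. Since $\phi_i$ ignores the index $i$ itself,
\begin{align*}
\mathbb E[2a+b]&=\sum_{i\in I}\Big(2\int_0^\alpha(1-\psi_i(t))\,dt+\alpha\,\psi_i(1-\alpha)\Big)\\
&\le\sum_{i\in I}\Big(2\alpha+\frac{\alpha(1-2\alpha)}{1-\alpha}\,\psi_i(1-\alpha)\Big)
\le g\,\frac{3\alpha-4\alpha^2}{1-\alpha}\le g.
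\end{align*}
The last inequality is equivalent to $(1-2\alpha)^2\ge0$.

By submodularity and \eqref{eq:infl}, changing one $\theta_l$ changes each of $a$ and $b$ by at most $1+g^{1/4}$. McDiarmid's inequality \cite{McD} states that a function of at most $g$ independent variables, with differences bounded by $\delta$, exceeds its mean by $\lambda$ with probability at most $\exp(-2\lambda^2/(g\delta^2))$. With $\delta=6g^{1/4}$ it gives
\[
\Pr[\,2a+b>g+g^{4/5}\,]\le\exp(-g^{1/10}/18).
\]
Take a union bound over the values $\alpha=\frac1{2g},\frac2{2g},\dots,\frac12$, and over the corresponding suffixes. For large $g$, with probability close to $1$, all of these prefixes and suffixes satisfy
\[
\min(a,b)\le\frac{2a+b}3\le\frac g3+g^{4/5}.
\]
Also with probability close to $1$, each of the $2g$ consecutive intervals of length $1/(2g)$ contains at most $g^{4/5}$ of the numbers $\theta_i$.

Fix an order with both properties, and split it at $1/2$. Every table then has $\Ot(CN^{g/3+2g^{4/5}})$ entries. Each step costs a further factor $N$, and there are at most $N^{g^{3/4}}$ choices on $Z$. This gives the stated running time.

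The algorithm needs neither the entropies nor randomness. Every choice of $Z$, order and splitting point gives a correct procedure, and there are $O(1)$ such choices. We interleave them and stop when the first one finishes. \qed

\end{document}
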